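\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.23in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Bound $n\geq k^2$ for Smooth Line Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aceto, McCoy, and Park proved that an $(n_k)$-configuration with $k\geq4$ can be
realized by smooth 2-spheres in the complex projective plane only if $n\geq k^2$.
We give a short proof that treats all $n<k^2$ at once. It combines Donaldson's
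diagonalization theorem with a single averaging argument.
\end{abstract}
\maketitle

\section{Introduction}
An \emph{$(n_k)$-configuration} is a combinatorial arrangement of $n$ lines with $n$
distinguished points, in which $k$ lines pass through each distinguished point and $k$
distinguished points lie on each line. Deciding which configurations can be drawn with
real or complex projective lines is an old problem; see~\cite{Gru09}.

Ruberman and Starkston~\cite{RS19} relaxed this problem by allowing the lines to be
locally flat or smooth 2-spheres in $\CP^2$. Using branched covers, they showed that
even locally flat spheres cannot realize the projective plane over a finite field, or
the $(14_4)$-configuration. Aceto and Golla~\cite{AG26} then obtained the general bound
$n\geq k^2-5$ for locally flat realizations. In the smooth category, Aceto, McCoy, and
Park proved the following stronger bound; the terminology is recalled in
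Section~\ref{sec:definitions}.

\begin{thm}[{\cite[Theorem~1.1]{AMP26}}]\label{thm:main}
Let $k\geq4$. Every $(n_k)$-configuration that admits a smooth $\C$-realization satisfies
\[
n\geq k^2.
\]
\end{thm}

Their proof blows up and down to reach a positive-definite 4-manifold, and then
contradicts Donaldson's theorem in two different ways. For $n\leq k^2-2$, it analyzes
the embeddings of a family of weighted graphs into the standard lattice, and it relies
on~\cite{RS19,AG26} and on the uniqueness of certain small configurations for the cases
this analysis does not reach. For $n=k^2-1$, it splits off a unit vector particular to
that value of $n$ and studies a family of vectors of square three in the complement.

In this note we replace both arguments with one. Blowing up yields $n$ disjoint
$(-1)$-spheres, and by Donaldson's theorem their orthogonal complement has an orthonormal
basis. Define the \emph{weight} of a class $v$ to be $\sum_p(v\cdot E_p)^2$, where the
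$E_p$ are the exceptional classes over the distinguished points. In
Section~\ref{sec:lattices}, we show that every unit vector in the complement has weight
at least three. In Section~\ref{sec:proof}, we expand the $E_p$ in the basis and find
that the average weight of a basis vector is less than three. Apart from standard facts
about blow-ups, Donaldson's theorem is the only result we use without proof.

Several ingredients come from~\cite{AMP26}. The 4-manifold is the one built
in~\cite[Section~4]{AMP26}. The idea of choosing a basis vector by averaging and testing
it against the lines appears, for $n=k^2-1$, in~\cite[Lemma~5.4]{AMP26}, and the count
that ends our Lemma~\ref{lem:weight} is a variant of~\cite[Lemma~5.5]{AMP26}. What is
new is to average the classes $E_p$ over the whole lattice. Their total contribution is
exactly $n(k-1)$ for every $n<k^2$, and this makes the graph embeddings, the special unit
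vector, and the earlier topological obstructions unnecessary.

\section{Line arrangements and configurations}\label{sec:definitions}
We follow the conventions of~\cite{RS19,AMP26}.

\begin{defn}
A \emph{combinatorial line arrangement} consists of finitely many points and lines, with
an incidence relation under which two distinct lines have exactly one common point. It is
an \emph{$(n_k)$-configuration} if it has $n$ lines and a distinguished set $\K$ of $n$
points, with exactly $k$ lines through each point of $\K$ and exactly $k$ points of $\K$
on each line.
\end{defn}

\begin{defn}
A \emph{smooth $\C$-realization} of an arrangement assigns to each line a smoothly
embedded 2-sphere in $\CP^2$, homologous to a complex line, so that the spheres meet
positively and transversely in the pattern given by the incidence relation.
\end{defn}

A line in an $(n_k)$-configuration meets exactly $k(k-1)$ other lines at points of $\K$.
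The number of lines that it meets outside $\K$ is therefore
\begin{equation}\label{eq:d}
d=n-(k^2-k+1)\geq0.
\end{equation}

\begin{rem}\label{rem:local}
As usual, we may take the spheres to be complex lines in a chart around each intersection
point, so that blowing up separates them. For completeness, here is the standard reason
(compare~\cite[Proposition~2.1]{MO19}). Choose a plane positively transverse to all the
sheets, for instance a suitable small rotation of one of their tangent planes. In oriented
coordinates $(x,y)\in\C^2$ in which this plane is the $y$-axis, the sheets are graphs of
functions $f_i(x)=\alpha_ix+\beta_i\bar x+o(|x|)$. Positivity of the intersections means
that $|\alpha_i-\alpha_j|>|\beta_i-\beta_j|$ for $i\neq j$. Hence cutting off the terms
$f_i(x)-\alpha_ix$ near $x=0$, all with the same cutoff function, creates no new
intersections.
\end{rem}

\section{Lattices}\label{sec:lattices}
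Fix an $(n_k)$-configuration with $k\geq4$. The following definition records the points at
which we will later blow up positively.

\begin{defn}\label{def:marking}
A \emph{marking} is a finite set $\M$ of \emph{marks}, each declared to lie on certain
lines, such that:
\begin{enumerate}[(I)]
\item\label{cond:count} each mark lies on one or two lines, and each line carries exactly
$k-2$ marks;
\item\label{cond:outside} two distinct lines that meet at a point of $\K$ have no mark in
common.
\end{enumerate}
\end{defn}

Given a marking, let $\Lambda$ be the lattice with orthogonal basis $H$, $F_z$ for
$z\in\M$, and $E_p$ for $p\in\K$, where $H^2=F_z^2=1$ and $E_p^2=-1$. For each line $L$,
set
\begin{equation}\label{eq:class}
s_L=H+\sum_{z\in\M\cap L}\epsilon_{L,z}F_z-\sum_{p\in\K\cap L}E_p,
\end{equation}
where the $\epsilon_{L,z}=\pm1$ are arbitrary signs. The \emph{weight} of $v\in\Lambda$ is
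\[
w(v)=\sum_{p\in\K}(v\cdot E_p)^2.
\]

\begin{lem}\label{lem:weight}
Suppose $n<k^2$. If $v\in\Lambda$ satisfies $v^2=1$ and $v\cdot s_L=0$ for every line $L$,
then $w(v)\geq3$.
\end{lem}

\begin{proof}
Write $v=aH+\sum b_zF_z-\sum c_pE_p$, so that $w(v)=\sum c_p^2$. The hypotheses on $v$ read
\begin{align}
a^2+\sum_{z\in\M}b_z^2&=1+w(v),\label{eq:norm}\\
a+\sum_{z\in\M\cap L}\epsilon_{L,z}b_z&=\sum_{p\in\K\cap L}c_p
\qquad\text{for every line }L.\label{eq:line}
\end{align}
Suppose that $w(v)\leq2$, and choose distinct $p,q\in\K$ such that $c_r=0$ for all
$r\neq p,q$. Call a mark $z$ \emph{active} if $b_z\neq0$.

First, $a=0$. Otherwise \eqref{eq:norm} allows at most two active marks, so at most $2k+4$
lines contain $p$, $q$, or an active mark. Since $n\geq k^2-k+1>2k+4$, some line contains
none of these, and \eqref{eq:line} for that line gives $a=0$ after all.

Next, $w(v)\neq0$. Otherwise there is exactly one active mark, and \eqref{eq:line} fails
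for a line carrying it. We may thus assume that $c_p\neq0$.

By \eqref{eq:line}, each line that contains $p$ but not $q$ carries an active mark. There
are at least $k-1$ such lines, and by Condition~\ref{cond:outside} no two of them share a
mark. Hence
\[
3\leq k-1\leq\#\{\text{lines containing $p$ but not $q$}\}
\leq\#\{\text{active marks}\}\leq1+w(v)\leq3,
\]
and equality holds throughout. In particular, $k=4$, some line $L$ contains both $p$ and
$q$, and the other three lines $A_1,A_2,A_3$ through $p$ carry one each of the three active
marks. Also $w(v)=2$, so $c_q\neq0$, and the same is true of the other three lines
$B_1,B_2,B_3$ through $q$. Number these so that $A_i$ and $B_i$ share a mark. By
Condition~\ref{cond:outside}, the common point of $A_i$ and $B_i$ is not in $\K$.

The lines $L,A_1,A_2,A_3$ together contain $13$ points of $\K$. Each $B_i$ meets each of
these four lines once, and meets $A_i$ outside $\K$. So one of the four points of $\K$ on
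$B_i$, say $r_i$, is not among the $13$. The points $r_1,r_2,r_3$ are distinct, because the
$B_i$ meet only at $q\in L$. Thus $n\geq16=k^2$, a contradiction.
\end{proof}

\section{Proof of $n\geq k^2$}\label{sec:proof}
We use Donaldson's theorem in its original form.

\begin{thm}[\cite{Don83}]\label{thm:donaldson}
Let $Y$ be a closed, oriented, simply connected smooth 4-manifold with positive-definite
intersection form. Then $H_2(Y;\Z)$ has an orthonormal basis.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that an $(n_k)$-configuration with $k\geq4$ and $n<k^2$ has a smooth
$\C$-realization. By \eqref{eq:d}, we have $0\leq d\leq k-2$. Perturb the spheres near
their intersections outside $\K$, so that these become transverse double points, exactly
$d$ on each sphere. Let $\M$ consist of these double points together with $k-2-d$ further
points on each sphere, chosen off the other spheres. Then $\M$ is a marking. Writing
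$N=|\M|$, Condition~\ref{cond:count} gives
\begin{equation}\label{eq:N}
2N\geq n(k-2).
\end{equation}

Blow up in the usual way at each point of $\K$, using Remark~\ref{rem:local}. At each mark,
blow up positively, that is, in an orientation-reversing complex chart in which the one or
two sheets are coordinate axes. The result is
\[
X=(N+1)\,\CP^2\,\#\,n\,\overline{\CP}^2,
\]
with $H_2(X;\Z)=\Lambda$, where $H$ is the line class and the $E_p$ and $F_z$ are the
exceptional classes. Every intersection point has been blown up, so the proper transforms
of the $n$ spheres are pairwise disjoint. They represent the classes $s_L$ of
\eqref{eq:class} for some choice of signs, and
\[
s_L^2=1+(k-2)-k=-1.
\]
Blowing them down gives $X=Y\,\#\,n\,\overline{\CP}^2$, where $Y$ is smooth, closed, simply
connected, and positive definite with $b_2(Y)=N+1$. By Theorem~\ref{thm:donaldson}, there
are classes $v_0,\dots,v_N$ of square $1$ which, together with the $s_L$, form an
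orthogonal basis of $\Lambda$.

Now expand $E_p$ in this basis. Since $E_p\cdot s_L$ equals $1$ for the $k$ lines through
$p$ and $0$ for all other lines,
\[
-1=E_p^2=\sum_{i=0}^N(E_p\cdot v_i)^2-\sum_L(E_p\cdot s_L)^2
=\sum_{i=0}^N(E_p\cdot v_i)^2-k.
\]
Summing over the $n$ points of $\K$, and using $k\geq4$ and \eqref{eq:N}, we obtain
\[
\sum_{i=0}^Nw(v_i)=n(k-1)\leq\frac32\,n(k-2)\leq3N.
\]
But Lemma~\ref{lem:weight} says that each of the $N+1$ terms on the left is at least $3$.
This contradiction proves the theorem.
\end{proof}

\begin{rem}
The hypothesis $k\geq4$ cannot be dropped, since the M\"obius--Kantor
$(8_3)$-configuration is realized by complex lines. In that case $N=4$, and the five basis
vectors have total weight $n(k-1)=16$, so their average weight is just above three.
\end{rem}

\begin{thebibliography}{AMP26}

\bibitem[AG26]{AG26}
Paolo Aceto and Marco Golla, \emph{Topological line arrangements with high
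multiplicities}, arXiv:2607.09398, 2026.

\bibitem[AMP26]{AMP26}
Paolo Aceto, Duncan McCoy, and JungHwan Park, \emph{Smooth realizations of line
configurations}, arXiv:2607.09439, 2026.

\bibitem[Don83]{Don83}
S.~K. Donaldson, \emph{An application of gauge theory to four-dimensional topology},
J. Differential Geom. \textbf{18} (1983), 279--315.

\bibitem[Gr\"u09]{Gru09}
Branko Gr\"unbaum, \emph{Configurations of points and lines}, Graduate Studies in
Mathematics, vol.~103, American Mathematical Society, 2009.

\bibitem[MO19]{MO19}
Grigory Mikhalkin and Stepan Orevkov, \emph{Maximally writhed real algebraic links},
Invent. Math. \textbf{216} (2019); arXiv:1710.00013.

\bibitem[RS19]{RS19}
Daniel Ruberman and Laura Starkston, \emph{Topological realizations of line
arrangements}, Int. Math. Res. Not. IMRN (2019); arXiv:1606.01776.

\end{thebibliography}

\end{document}
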